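\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zt}{\Z_{(2)}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPGm}{BP^{(\!(G)\!)}\langle m\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\m}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
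\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Landweber exactness for the norms of Real bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Landweber exact functor theorem for \(\MUG\), the norm of Real bordism to \(G=C_{2^n}\). The criterion is necessary and sufficient, and it involves one regular sequence for each nontrivial subgroup of \(G\). As an application, we obtain a Conner--Floyd isomorphism and a gap theorem for the higher real \(K\)-theories \(E^{hG}\) at every height.
\end{abstract}

\maketitle

\section{Introduction}

Conner and Floyd showed that complex bordism determines complex \(K\)-theory \cite{CF}, and Landweber's exact functor theorem extends this to every Lubin--Tate spectrum \(E\) \cite{Landweber}. The higher real \(K\)-theories \(E^{hG}\) are usually not complex orientable, and it is much less clear which bordism theory should determine them. Hopkins and Hovey showed that spin bordism determines \(KO\) \cite{HoHo}. For \(G=C_{2^n}\) acting at an arbitrary height, the natural candidate is the \(G\)-spectrum
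\[
    \Xi=\MUG=N_{C_2}^{G}\MUR
\]
of \cite{HHR}, since Hahn and Shi constructed an equivariant map \(\Xi\to E\) \cite{HahnShi}.

When \(n=1\), this candidate is known to work. Building on \cite{HuKriz}, Hill and Meier proved a Real exact functor theorem \cite{HillMeier}, and Hahn and Shi showed that it applies to \(E\). Here the Lazard ring is a subring of the \(RO(C_2)\)-graded homotopy of \(\MUR\), so Landweber's algebra can be used as it stands. For \(n\geq 2\), the underlying homotopy ring of \(\Xi\) no longer acts on the \(G\)-equivariant homotopy groups, and one has to understand flatness for Mackey functors. To our knowledge, no exact functor theorem has been available in this case. We prove one for all \(n\).

Localize at \(2\), and let \(R_w=\pi^u_{2w}\Xi\) be the underlying homotopy. By an \(R\)-module we mean a graded module \(M\) with a semilinear action of \(G\) in which \(C_2\) acts on \(M_w\) by \((-1)^w\). For a \(G\)-spectrum \(X\), we form groups \(M_\ast(X)\) by tensoring \(M\) with the \(\Xi\)-homology of \(X\), where both are regarded as Mackey functors graded on the multiples of the regular representations (Definition~\ref{def:tensor}). For \(n=1\), this is the ordinary tensor product over the Lazard ring.

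Two kinds of data govern exactness. First, call \(M\) \emph{pure} if, as a graded \(G\)-module, it is a filtered colimit of finite sums of the homology groups of the slice cells \(G_+\wedge_H S^{k\rho_H}\) with \(H\) nontrivial. Second, each nontrivial subgroup \(H\) gives a \emph{Brauer quotient} \(M(H)\), which is a module over the \(\F_2\)-algebra \(R(H)\). This algebra carries a formal group law with an automorphism \(\zeta\) such that \(\zeta^{|H|/2}=[-1]\). Let \(v_i^H\in R(H)\) be the coefficient of \(x^{2^i}\) in the endomorphism \(\zeta-1\).

\begin{theorem}\label{thm:Landweber}
Let \(M\) be an \(R\)-module. The functor \(X\mapsto M_\ast(X)\) is a homology theory on genuine \(G\)-spectra if and only if
\begin{enumerate}
    \item \(M\) is pure, and
    \item for every nontrivial \(H\subseteq G\), the sequence \(v_1^H,v_2^H,\dots\) is regular on \(M(H)\).
\end{enumerate}
\end{theorem}

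We call such a module \emph{exact}, and we write \(E_M\) for the representing \(G\)-spectrum. For \(n=1\), purity says that \(M\) is torsion free and \(M(C_2)=M/2\), so the conditions are Landweber's. The larger subgroups impose Landweber's condition for formal modules over the cyclotomic rings \(\Z_2[\zeta]\).

The theorem applies to both of the standard families of periodic \(\Xi\)-modules of finite height.

\begin{theorem}\label{thm:ConnerFloyd}
Let \(E\) be one of the following \(G\)-spectra.
\begin{enumerate}
    \item The Lubin--Tate spectrum of a formal group of finite height over a perfect field of characteristic \(2\), viewed as a cofree \(G\)-spectrum, where \(G\) is a cyclic \(2\)-subgroup of the extended Morava stabilizer group containing \([-1]\).
    \item The spectrum \(D^{-1}\BPGm\), where \(m\geq 1\) and \(D\in\pi^G_{k\rho_G}\Xi\) for some \(k>0\).
\end{enumerate}
Then \(M=\pi^u_{2\ast}E\) is exact, and for every \(G\)-spectrum \(X\) the action of \(\Xi\) induces an isomorphism
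\[
    M_\ast(X)\cong\pi_\ast^G(E\wedge X).
\]
\end{theorem}

In the first case, taking \(X\) with trivial action expresses \(E^{hG}_\ast(X)\) in terms of the equivariant \(\Xi\)-homology of \(X\). We also get an equivalence \(E\simeq E_M\), so the coherent \(G\)-action on the spectrum \(E\) can be rebuilt from the action on its coefficients and formal group law. Since the slice cells are the only spheres that enter, the Gap Theorem of \cite{HHR} is inherited as well.

\begin{corollary}\label{cor:Gap}
Let \(E\) be a Lubin--Tate spectrum at the prime \(2\). Let \(K\) be a finite subgroup of the extended Morava stabilizer group which contains \([-1]\) and has a cyclic Sylow \(2\)-subgroup. Then
\[
    \pi_{-1}E^{hK}=\pi_{-2}E^{hK}=\pi_{-3}E^{hK}=0
    \quad\text{and}\quad
    \pi_0E^{hK}\cong(\pi_0E)^K.
\]
\end{corollary}

As recounted in \cite{HahnShi}, Hill, Hopkins, and Ravenel first tried to use \(E_4^{hC_8}\) in the Kervaire invariant problem, and this gap was one of the missing steps. The introduction to \cite{HahnShi} announces the gap for cyclic \(2\)-groups as a consequence of forthcoming work of Shi on the slices of \(E\). We do not know of a published proof.

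The algebraic core of the paper is Section~\ref{sec:Flatness}, where we show that flatness in the Mackey functor sense is detected by Brauer quotients. In Section~\ref{sec:Formal}, we work out what flatness means on each Brauer quotient. Section~\ref{sec:Exact} assembles these into Theorem~\ref{thm:Landweber}, following the shape of Hopkins' proof of the classical theorem \cite{Miller, Lurie}. Section~\ref{sec:Applications} gives a way to recognize the spectra \(E_M\) and applies it to the examples. Our methods do not cover the quaternion group or odd primes.

\subsection*{Notation}
Everything is localized at \(2\), and \(G\)-spectra are genuine. We write \(\pi^u_\ast\) for underlying homotopy, \(\Phi^H\) for geometric fixed points, and \(\rho_H\) for the real regular representation.

Fix a generator \(\gamma\) of \(G=C_{2^n}\), where \(n\geq1\), and put \(g=2^{n-1}\). The letters \(H\) and \(J\) always denote \emph{nontrivial} subgroups of \(G\). Given \(H\), we write \(H'\) for its subgroup of index two, and we put
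\[
    d=|G/H|,\qquad e=|H|/2,\qquad \gamma_H=\gamma^d.
\]
Thus \(de=g\). The symbol \(G\cdot y\) stands for the list \(y,\gamma y,\dots,\gamma^{g-1}y\).

A sequence is regular on a module if each term acts injectively on the quotient by the previous terms. These quotients are allowed to be zero.

\section{Pure modules and flatness}\label{sec:Flatness}

\subsection{Brauer quotients}
A \emph{graded \(G\)-module} is a \(\Z\)-graded \(\Zt[G]\)-module \(M\) in which \(\gamma^g\) acts on \(M_w\) by \((-1)^w\). We call \(w\) the weight, and all maps preserve it. For \(k\in\Z\), let
\[
    M^H_k=\{z\in M_{ke}\mid \gamma_Hz=(-1)^kz\}.
\]
If \(z\in M_{ke}\) is fixed by \(\gamma_H^2\), then its transfer \(\tr(z)=z+(-1)^k\gamma_Hz\) lies in \(M^H_k\).

\begin{definition}
The \emph{Brauer quotient} \(M(H)\) is the graded \(\F_2\)-vector space whose degree \(k\) part is the quotient of \(M^H_k\) by the transfers.
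\end{definition}

This is a signed form of the usual construction \cite{Broue}. We have \(M(C_2)=M/2\), and for larger \(H\) the group \(M(H)_k\) is the cokernel of \(M^{H'}_{2k}\to M^H_k\). The construction is additive, lax monoidal, and functorial for \(H\)-maps, and it commutes with filtered colimits.

Write \(\hat S(k,H)=G_+\wedge_HS^{k\rho_H}\), and call such a spectrum a \emph{cell}. Let \(\Z(k,H)\) be its underlying homology, placed in weight \(ke\). This is induced from the character \(\gamma_H\mapsto(-1)^k\), so
\[
    \Hom_G\big(\Z(k,H),M\big)=M^H_k.
\]

\begin{definition}
A \emph{cell lattice} is a direct sum of modules \(\Z(k,H)\). A graded \(G\)-module is \emph{pure} if it is a filtered colimit of finitely generated cell lattices.
\end{definition}

\begin{lemma}\label{lem:monoidal}
If \(M\) and \(M'\) are pure, then so is \(M\otimes M'\), and
\[
    M(H)\otimes M'(H)\cong(M\otimes M')(H).
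\]
If \(U\) is a finitely generated cell lattice, then so is its dual, and \(U^\vee(H)=U(H)^\vee\).
\end{lemma}
\begin{proof}
A cell lattice is a module \(M\) with a homogeneous basis that \(G\) permutes up to sign, such that any basis element fixed up to sign by \(H\) lies in some \(M^H_k\). This property passes to tensor products and to finite duals. The basis elements fixed up to sign by \(H\) give a basis of \(M(H)\), since the others span an \(H\)-module induced from \(H'\). The formulas follow for cell lattices, and then for their filtered colimits.
\end{proof}

If \(A\) is a commutative ring in graded \(G\)-modules, then we have a norm
\[
    \nu_H\colon A_w\to A(H)_w,\qquad \nu_H(z)=z\cdot\gamma_Hz\cdots\gamma_H^{e-1}z.
\]
The cross terms in \(\nu_H(z+z')\) fall into nontrivial \(H\)-orbits, so their sum is a transfer. Hence \(\nu_H\) is a map of graded rings, and it satisfies \(\nu_H\circ\gamma_H=\nu_H\).

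\subsection{A flatness criterion}
For the rest of this section, let
\[
    A=\Zt[G\cdot y_1,G\cdot y_2,\dots]
\]
be a polynomial ring on a finite or countable list of orbits of homogeneous variables. The monomials exhibit \(A\) as a cell lattice, and \(A(H)\) is the polynomial \(\F_2\)-algebra on the classes \(\nu_H(\gamma^ay_i)\) with \(0\leq a<d\). All \(A\)-modules are taken in graded \(G\)-modules, but the word ``flat'' ignores the group action.

\begin{definition}
A \emph{finite cell module} is an \(A\)-module \(A\otimes U\), where \(U\) is a finitely generated cell lattice. An \(A\)-module is \emph{cell-flat} if it is a filtered colimit of finite cell modules.
\end{definition}

Finite cell modules are finitely presented, and the modules \(A\otimes\Z(w,C_2)\) are projective generators. By the general form of Lazard's theorem \cite[Section 4.1]{CB}, a module is cell-flat exactly when every map to it from a finitely presented module factors through a finite cell module. In particular, cell-flat modules are closed under filtered colimits and retracts. Taking \(A=\Zt\) gives the same closure properties for pure modules.

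\begin{theorem}\label{thm:Flatness}
An \(A\)-module \(N\) is cell-flat if and only if \(N\) is pure, \(N\) is flat over \(A\), and \(N(H)\) is flat over \(A(H)\) for every \(H\).
\end{theorem}

This is a relative of Bouc's theorem that Brauer quotients detect the contractibility of bounded complexes of permutation modules \cite{Bouc}; see also \cite{BG}. We need a bounded resolution too. The Koszul complex will not do, since it is not exact on fixed points. In topology, its replacement is the norm of a two-cell complex, as in Hill and Hopkins' decomposition of \(H\m\Z\wedge_\Xi H\m\Z\) \cite{HH}. Our algebraic counterpart comes from barycentric subdivision, a standard device for monomial resolutions \cite{GPW}.

\begin{lemma}\label{lem:resolution}
Suppose that \(A\) has \(q<\infty\) variables and that \(N\) is a pure \(A\)-module. Then there is a resolution
\[
    0\to C_q\to\dots\to C_0\to N\to 0
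\]
by cell-flat \(A\)-modules which is contractible as a complex of graded \(G\)-modules.
\end{lemma}
\begin{proof}
For a monomial \(\mu\), let \(\supp\mu\) be the set of variables, up to sign, that divide it. Let \(K_p\) have as a \(\Zt\)-basis the symbols
\[
    \mu\otimes(I_1\subsetneq\dots\subsetneq I_p),
\]
where the \(I_j\) are nonempty subsets of \(\supp\mu\). Thus \(K_0=A\), and \(K_p=0\) for \(p>q\). The ring \(A\) acts on \(\mu\), the group acts diagonally, and the differential is the alternating sum of the ways to omit a subset.

For fixed \(\mu\neq1\), we see the augmented chain complex of a poset with largest element \(\supp\mu\). Coning off to this element gives a contraction, and together these contractions commute with \(G\). Hence \(K_\bullet\to\Zt\) is a homotopy equivalence of complexes of graded \(G\)-modules. Also \(K_p=A\otimes U_p\), where \(U_p\) is spanned by the symbols in which \(\mu\) is the product of the variables in \(I_p\). A subgroup that fixes the chain fixes this monomial up to sign, so \(U_p\) is a cell lattice.

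Let \(A'\) be a second copy of \(A\), acting on \(A\otimes N\) by sending each variable \(y\) to \(y\otimes1-1\otimes y\). Set
\[
    C_\bullet=K_\bullet\otimes_{A'}(A\otimes N).
\]
We have \(A\otimes N\cong A'\otimes N\) as \(A'\)-modules, so \(C_\bullet\cong K_\bullet\otimes N\). The action map \(C_0=A\otimes N\to N\) is therefore a homotopy equivalence \(C_\bullet\to N\) of complexes of graded \(G\)-modules. The left factor \(A\) makes \(C_\bullet\) a complex of \(A\)-modules, and \(C_p=A\otimes(U_p\otimes N)\) is cell-flat because \(U_p\otimes N\) is pure.
\end{proof}

The next lemma lets us shorten such a resolution.

\begin{lemma}\label{lem:shorten}
Let \(0\to K\xrightarrow{\iota} L\to N\to0\) be an exact sequence of \(A\)-modules which splits as a sequence of graded \(G\)-modules. Suppose that \(K\) and \(L\) are cell-flat, that \(N\) is flat over \(A\), and that each \(N(H)\) is flat over \(A(H)\). Then \(N\) is cell-flat.
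\end{lemma}
\begin{proof}
We prove the following statement by induction on \(H\).
\begin{itemize}
\item[\((\ast)_H\)] Let \(P\) and \(P'\) be finite cell modules, and let \(f\colon P\to P'\), \(x\colon P\to K\), and \(x'\colon P'\to L\) be \(A\)-linear \(H\)-maps with \(x'f=\iota x\). Then \(x=\phi f\) for some \(A\)-linear \(H\)-map \(\phi\colon P'\to K\).
\end{itemize}
Without group actions, this extension property holds for maps out of finite free modules whenever the cokernel of \(\iota\) is flat. Indeed, the induced map from \(\coker f\) to the flat module lifts to \(L\), and we subtract the lift from \(x'\). Since every map that preserves weights is \(C_2\)-equivariant, this proves \((\ast)_{C_2}\).

Now let \(H\neq C_2\). By \((\ast)_{H'}\), there is an \(H'\)-map \(\psi\colon P'\to K\) with \(\psi f=x\). Since \(K\) is cell-flat, this equation comes from a finite stage. That is, there are a finite cell module \(Q\), \(H\)-maps \(z\colon Q\to K\) and \(x_1\colon P\to Q\), and an \(H'\)-map \(\psi_1\colon P'\to Q\) with
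\[
    zx_1=x,\qquad \psi_1f=x_1.
\]
Since \(L\) is cell-flat, there are then a finite cell module \(Q'\) and \(H\)-maps \(z'\colon Q'\to L\), \(f_1\colon Q\to Q'\), and \(x_1'\colon P'\to Q'\) with
\[
    z'f_1=\iota z,\qquad x_1'f=f_1x_1.
\]

The sequence \(0\to K(H)\to L(H)\to N(H)\to0\) is exact with flat cokernel. The nonequivariant extension property over \(A(H)\) gives a map \(\bar\theta\colon Q'(H)\to K(H)\) with \(\bar\theta\circ f_1(H)=z(H)\). If \(Q=A\otimes U\), then Lemma~\ref{lem:monoidal}, applied to \(U^\vee\otimes K\), gives
\[
    \Hom_A(Q,K)^H\big/\tr\Hom_A(Q,K)^{H'}\cong\Hom_{A(H)}\big(Q(H),K(H)\big),
\]
and likewise for \(Q'\). So \(\bar\theta\) lifts to an \(H\)-map \(\theta\colon Q'\to K\), and \(z=\theta f_1+\tr(y)\) for some \(H'\)-map \(y\colon Q\to K\). As \(x_1\) and \(f\) are \(H\)-maps,
\[
    x=zx_1=\theta x_1'f+\tr(y\psi_1f)=\big(\theta x_1'+\tr(y\psi_1)\big)f.
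\]
This proves \((\ast)_H\).

Any finitely presented module is the cokernel of a map \(f\colon P\to P'\) of projective finite cell modules. Given a map \(\coker f\to N\), lift it to \(x'\colon P'\to L\), and take \(\phi\) from \((\ast)_G\). Then \(x'-\iota\phi\) descends to a lift \(\coker f\to L\), which factors through a finite cell module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Flatness}]
The three conditions hold for finite cell modules and pass to filtered colimits, so they are necessary.

For the converse, suppose first that \(A\) has finitely many variables. Break the resolution of Lemma~\ref{lem:resolution} into sequences
\[
    0\to N_{p+1}\to C_p\to N_p\to0,\qquad N_0=N.
\]
They split as graded \(G\)-modules, so they stay exact on Brauer quotients. By ascending induction, all \(N_p\) and all \(N_p(H)\) are flat. Since \(N_q=C_q\), descending induction with Lemma~\ref{lem:shorten} shows that all \(N_p\) are cell-flat.

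In general, let \(A_j\subseteq A\) be generated by the first \(j\) orbits. Then \(A\) is free over \(A_j\) and \(A(H)\) is free over \(A_j(H)\), so \(N\) is cell-flat over each \(A_j\). Hence \(N=\colim_jA\otimes_{A_j}N\) is cell-flat over \(A\).
\end{proof}

\section{Formal groups on the Brauer quotients}\label{sec:Formal}

\subsection{Generators}
We recall the structure of \(R\) from \cite[Section 5]{HHR}. The spectrum underlying \(\Xi\) is \(MU^{\wedge g}\). Let \(F\) be the formal group law of the first factor, with logarithm \(x+\sum m_jx^{j+1}\), and let \(f\colon F\to\gamma F\) be the strict isomorphism. Then \(R\) is polynomial over the Lazard ring on the coefficients of \(\gamma^af\) for \(0\leq a<g-1\). Strict isomorphisms over a torsion free ring are unique, and \(\gamma^gF(x,y)=-F(-x,-y)\). Hence
\begin{equation}\label{eq:composite}
    \gamma^{g-1}f\circ\dots\circ\gamma f\circ f=-[-1]_F.
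\end{equation}

\begin{lemma}\label{lem:generators}
We have \(R=\Zt[G\cdot r_1,G\cdot r_2,\dots]\), where modulo decomposables
\[
    r_j\equiv\begin{cases} m_j-\gamma m_j & \text{if \(j+1\) is a power of \(2\),}\\ m_j&\text{otherwise.}\end{cases}
\]
In the first case, we may take \(r_j\) to be the coefficient of \(x^{j+1}\) in \(f\).
\end{lemma}
\begin{proof}
The indecomposables in weight \(j\) have a basis consisting of the classes \(\gamma^a(1-\gamma)m_j\) for \(0\leq a<g-1\), together with the Lazard generator. The latter is \(2m_j\) if \(j+1\) is a power of \(2\), and \(m_j\) otherwise. In the first case \(j\) is odd, so \(2m_j=\sum_{a<g}\gamma^a(1-\gamma)m_j\). In both cases, \(G\cdot r_j\) is another basis.
\end{proof}

Let \(\Gamma=\pi^u_{2\ast}(\Xi\wedge\Xi)\), with left and right units \(\eta_L\) and \(\eta_R\). Let \(b(x)=x+\sum b_jx^{j+1}\) be the strict isomorphism \(\eta_LF\to\eta_RF\). Suppressing \(\eta_L\), we have
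\[
    \Gamma=R\otimes B,\qquad B=\Zt[G\cdot b_1,G\cdot b_2,\dots],
\]
and \(\eta_Rm_j\equiv m_j-b_j\) modulo decomposables. Applying the norm to the Real Thom isomorphism \(\MUR\wedge\MUR\simeq\MUR[\bar b_1,\bar b_2,\dots]\) realizes this as an equivalence of left \(\Xi\)-modules
\begin{equation}\label{eq:splitting}
    \Xi\wedge\Xi\simeq\Xi\wedge\hat B,
\end{equation}
where \(\hat B\) is a wedge of cells with homology \(B\); see \cite{HillFreeness} and \cite[Section 3.2]{HH}. By symmetry, there is also such an equivalence of right modules.

\subsection{The cyclotomic endomorphism}
Let \(f^H=\gamma^{d-1}f\circ\dots\circ f\) be the strict isomorphism \(F\to\gamma_HF\). Suppose that \(\phi\) is a ring map from \(R\) to an \(\F_2\)-algebra, with \(\phi\circ\gamma_H=\phi\). Then \(\zeta=\phi f^H\) is a strict automorphism of \(\phi F\), and \(\zeta^e=[-1]\) by \eqref{eq:composite}. Let
\[
    \varpi(x)=\zeta(x)-_{\phi F}x.
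\]
In the ring \(\Z[\zeta]/(\zeta^e+1)\), the element \((\zeta-1)^e\) is a unit multiple of \(2\). The \(e\)-fold composite of \(\varpi\) therefore satisfies
\begin{equation}\label{eq:ramified}
    \varpi^{e}=\epsilon\circ[2]
\end{equation}
for an automorphism \(\epsilon\).

\begin{lemma}\label{lem:height}
Let \(m\geq1\). Suppose that the coefficients of \(x^{2^i}\) for \(0<i<m\) vanish in one of \(\zeta\) and \(\varpi\). Then they vanish in both, \(\varpi\) is a series in \(x^{2^m}\), and the coefficients of \(x^{2^m}\) in \(\zeta\) and \(\varpi\) agree.
\end{lemma}
\begin{proof}
Over an \(\F_2\)-algebra, a homomorphism of formal group laws with zero linear term is a series in \(x^2\), and it factors through Frobenius as a homomorphism. This applies first to \(\varpi\) itself. If \(\varpi=cx^{2^i}+\cdots\) with \(i>0\), then \(\zeta=x+cx^{2^i}+\cdots\). The result follows by induction.
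\end{proof}

\begin{definition}
Take \(\phi=\nu_H\colon R\to R(H)\). For \(i\geq1\), let \(v_i^H\in R(H)_{2^i-1}\) be the coefficient of \(x^{2^i}\) in \(\varpi\).
\end{definition}

These cyclotomic formal modules also appear in the Detection Theorem of \cite{HHR}, and the height filtration for formal modules is studied in \cite{Ravenel}. We prove the flatness statement that we need directly, adapting \cite[Lecture 16]{Lurie}. It uses a standard fact.

\begin{lemma}\label{lem:local}
Let \(v\) be a nonzerodivisor on a commutative ring \(C\) and on a \(C\)-module \(N\). If \(N/v\) is flat over \(C/v\) and \(N[v^{-1}]\) is flat over \(C[v^{-1}]\), then \(N\) is flat over \(C\).
\end{lemma}
\begin{proof}
The groups \(\Tor^C_{>0}(N,T)\) vanish when \(vT=0\), hence when \(T\) is \(v\)-power torsion. They also vanish when \(v\) is invertible on \(T\). For any \(T\), the kernel and cokernel of \(T\to T[v^{-1}]\) are \(v\)-power torsion.
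\end{proof}

\begin{proposition}\label{prop:formal}
Let \(\bar M\) be a graded module over the ring \(R(H)\). Then \(\bar M\otimes_{R(H)}\Gamma(H)\) is flat over \(R(H)\), acting through \(\eta_R\), if and only if \(v_1^H,v_2^H,\dots\) is regular on \(\bar M\).
\end{proposition}
\begin{proof}
Write \(\bar R=R(H)\), \(\bar\Gamma=\Gamma(H)\), and \(\bar N=\bar M\otimes_{\bar R}\bar\Gamma\). In this proof, abbreviate \(v_i^H\) to \(v_i\), and let \(I_m=(v_1,\dots,v_{m-1})\).

We begin by changing generators. Let \(\bar R^0\subseteq\bar R\) be generated by the classes \(\nu_H(\gamma^ar_j)\), where \(0\leq a<d-1\) if \(j+1\) is a power of \(2\) and \(0\leq a<d\) otherwise. Modulo decomposables, \(v_i\) is the sum of the \(\nu_H(\gamma^ar_{2^i-1})\) over \(0\leq a<d\). Hence
\[
    \bar R=\bar R^0[v_1,v_2,\dots].
\]
Modulo \(\bar R\) and decomposables, \(\eta_R\nu_H(\gamma^ar_j)\) is \(\nu_H(\gamma^ab_j+\gamma^{a+1}b_j)\) if \(j+1\) is a power of \(2\), and \(\nu_H(\gamma^ab_j)\) otherwise. Putting \(\beta_i=\nu_H(b_{2^i-1})\), we get
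\begin{equation}\label{eq:newgens}
    \bar\Gamma=\bar R\otimes\eta_R\bar R^0\otimes\F_2[\beta_1,\beta_2,\dots].
\end{equation}

Uniqueness of strict isomorphisms gives \(\eta_Rf^H\circ b=\gamma_Hb\circ f^H\). With \(\bar b=\nu_Hb\), this implies
\begin{equation}\label{eq:conjugate}
    \eta_R\varpi\circ\bar b=\bar b\circ\varpi.
\end{equation}
By Lemma~\ref{lem:height} and induction, \(\eta_Rv_m\equiv v_m\) modulo \(I_m\), and the two units give the same ideal \(I_m\bar\Gamma\). So \(\bar N/I_m=(\bar M/I_m)\otimes_{\bar R}\bar\Gamma\). Since \(\bar\Gamma\) is free over \(\bar R\), the sequence is regular on \(\bar N\) exactly when it is regular on \(\bar M\). This proves that the condition is necessary.

Next we treat a single height. Let \(\bar R_{[m]}=v_m^{-1}\bar R/I_m\), and use the same notation for modules. Modulo \(I_m\), write \(\varpi=\psi(x^{2^m})\) and \(\eta_R\varpi=\psi'(x^{2^m})\). Let \(c\) be obtained from \(\bar b\) by raising each coefficient to the power \(2^m\). Then \eqref{eq:conjugate} says that \(\psi'=\bar b\circ\psi\circ c^{-1}\). The coefficient of \(x^{2^i}\) in this equation is
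\[
    \eta_Rv_{m+i}=v_m\beta_i^{2^m}+v_m^{2^i}\beta_i+p_i,
\]
where \(p_i\) is a polynomial over \(\bar R\) in the coefficients of \(\bar b\) of degree less than \(2^i-1\). By \eqref{eq:newgens}, \(p_i\) lies in the subring generated by \(\bar R\), \(\eta_R\bar R^0\), and \(\beta_1,\dots,\beta_{i-1}\). Thus \(\bar\Gamma_{[m]}\) is obtained from
\[
    \bar R_{[m]}\otimes_{\F_2[v_m^{\pm1}]}\bar R_{[m]}
\]
by successively adjoining roots \(\beta_1,\beta_2,\dots\) of monic polynomials, so it is free over this ring. It follows that \(\bar N_{[m]}\) is a sum of shifts of \(\bar M_{[m]}\otimes_{\F_2[v_m^{\pm1}]}\bar R_{[m]}\). Every graded \(\F_2[v_m^{\pm1}]\)-module is free, so \(\bar N_{[m]}\) is flat over \(\bar R_{[m]}\).

Finally, suppose that the sequence is regular. Fix \(q\), and let \(C=\bar R^0[v_1,\dots,v_q]\). By \eqref{eq:newgens}, \(\bar N/I_{q+1}\) is free over \(C/I_{q+1}=\bar R^0\). For \(m\leq q\), the module \(\bar N_{[m]}\) is flat over \(\bar R_{[m]}\), hence over \(v_m^{-1}C/I_m\). Descending induction with Lemma~\ref{lem:local} shows that \(\bar N/I_m\) is flat over \(C/I_m\) for all \(m\leq q\). So \(\bar N\) is flat over \(C\) for every \(q\), and therefore over \(\bar R\).
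\end{proof}

\section{The exact functor theorem}\label{sec:Exact}

\subsection{Cell modules in topology}
The Slice Theorem enters only through the following statement.

\begin{proposition}\label{prop:slices}
Restriction gives an isomorphism \(\pi^H_{k\rho_H}\Xi\cong R^H_k\), and \(\pi^H_{k\rho_H-i}\Xi=0\) for \(0<i<4\).
\end{proposition}
\begin{proof}
By \cite[Theorem 6.1]{HHR}, the odd slices of \(\Xi\) vanish and each even slice is \(H\m\Z\) smashed with a wedge of cells. So \(\Sigma^{-k\rho_H}i_H^\ast\Xi\) has a convergent tower whose layers are wedges of the spectra \(H\m\Z\wedge H_+\wedge_JS^{l\rho_J}\). For \(l>0\), the \(H\)-homotopy of such a spectrum lies in positive degrees. For \(l<0\), it lies in degrees at most \(-4\), by the Cell Lemma \cite[Lemma 8.2]{HHR}. For \(l=0\), it lies in degree zero, and there it is the \(H\)-invariant part of the underlying homotopy.
\end{proof}

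Let \(\cP\) be the full subcategory of the homotopy category of \(\Xi\)-modules on the finite wedges of the modules \(\Xi\wedge\hat S(k,H)\). It is closed under smash products over \(\Xi\) and under the duality \(P\mapsto P^\vee\). Write \(\pi P=\pi^u_{2\ast}P\). The double coset formula reduces the computation of maps in \(\cP\) to Proposition~\ref{prop:slices}, with the following result.

\begin{corollary}\label{cor:equivalence}
The functor \(\pi\) is an equivalence from \(\cP\) to the category of finite cell modules over \(R\).
\end{corollary}

\begin{definition}\label{def:tensor}
For an additive contravariant functor \(T\) on \(\cP\) and a \(\Xi\)-module \(Y\), let
\[
    T\odot Y=\int^{P\in\cP}T(P)\otimes\pi_0^G(P\wedge_\Xi Y).
\]
An \(R\)-module \(M\) gives a functor \(\m M(P)=\Hom_{R,G}(\pi P,M)\), and we write \(M\odot Y\) for \(\m M\odot Y\). For a \(G\)-spectrum \(X\), let
\[
    M_i(X)=M\odot(\Xi\wedge\Sigma^{-i}X).
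\]
\end{definition}

Concretely, \(M_i(X)\) is generated by symbols \(z\otimes x\) with \(z\in M^H_k\) and \(x\in\pi^H_{i-k\rho_H}(\Xi\wedge X)\). The relations move restrictions, transfers, conjugations, and coefficients from \(\pi^H_{\ast\rho_H}\Xi\) across the tensor sign. The construction preserves sums in \(Y\), and the Yoneda lemma gives \(T\odot P^\vee=T(P)\). We call a functor \emph{homological} if it takes cofiber sequences to exact sequences.

\begin{lemma}\label{lem:homological}
Let \(N\) be an \(R\)-module. The functor \(N\odot(-)\) on \(\Xi\)-modules is homological if and only if \(N\) is cell-flat.
\end{lemma}
\begin{proof}
If \(N=\colim\pi P_\alpha\), then \(N\odot Y=\colim\pi_0^G(P_\alpha\wedge_\Xi Y)\), which is homological.

Conversely, any finitely presented module is the cokernel of \(\pi s\) for a map \(s\colon P\to P'\) in \(\cP\). Let \(C\) be the cofiber of \(s\). A map \(\coker\pi s\to N\) is an element of \(N\odot P'^\vee\) that vanishes in \(N\odot P^\vee\), so it comes from \(N\odot C^\vee\). Since \(\cP\) is additive, an element of the latter group is a single symbol, given by maps \(C\to P''\) and \(\pi P''\to N\) with \(P''\in\cP\). These factor the original map through \(\pi P''\).
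\end{proof}

\begin{lemma}\label{lem:basechange}
For an \(R\)-module \(M\) and a \(\Xi\)-module \(Y\), there is a natural isomorphism
\[
    M_0(Y)\cong(M\otimes_R\Gamma)\odot Y,
\]
where \(R\) acts on \(M\otimes_R\Gamma\) through \(\eta_R\).
\end{lemma}
\begin{proof}
For \(P\in\cP\), view \(P\wedge\Xi\) as a module through the right factor. By \eqref{eq:splitting}, it is a wedge of objects of \(\cP\). Hence, naturally in \(P\),
\[
    \pi_0^G(P\wedge Y)=\int^{P'}\Hom_{R,G}(\pi P',\pi P\otimes_R\Gamma)\otimes\pi_0^G(P'\wedge_\Xi Y).
\]
After exchanging the two coends, it suffices to show that the canonical map
\[
    \int^P\m M(P)\otimes\Hom_{R,G}(\pi P',\pi P\otimes_R\Gamma)\to\Hom_{R,G}(\pi P',M\otimes_R\Gamma)
\]
is an isomorphism. Write \(\pi P'=R\otimes U\), and write \(B\) as a sum of finitely generated cell lattices \(B_\alpha\). Naturally in \(M\), the target is
\[
    \Hom_G(U,M\otimes B)=\bigoplus_\alpha\Hom_{R,G}(R\otimes U\otimes B_\alpha^\vee,M).
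\]
This is a sum of functors corepresented by finite cell modules, so the Yoneda lemma applies.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:Landweber}]
Let \(N=M\otimes_R\Gamma\). If \(M_\ast\) is a homology theory, then \(N\) is cell-flat by Lemmas~\ref{lem:homological} and~\ref{lem:basechange}. Conversely, if \(N\) is cell-flat, then the same lemmas show that \(X\mapsto M_0(\Xi\wedge X)\) is homological. The unit and action maps \(P\to P\wedge\Xi\to P\) are natural in \(P\in\cP\). They exhibit \(M_0(X)\) as a natural retract of \(M_0(\Xi\wedge X)\), so \(M_\ast\) is a homology theory.

It remains to decide when \(N\) is cell-flat, and by Lemma~\ref{lem:generators} we may use Theorem~\ref{thm:Flatness}. As a graded \(G\)-module, \(N=M\otimes B\), which contains \(M\) as a summand. So \(N\) is pure exactly when \(M\) is. In that case, Lemma~\ref{lem:monoidal} gives
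\[
    N(H)=M(H)\otimes_{R(H)}\Gamma(H).
\]
By Proposition~\ref{prop:formal}, these modules are all flat exactly when (2) holds.

Flatness of \(N\) over \(R\) is then automatic. The module \(N\) is torsion free, and \(N/2=N(C_2)\) is flat over \(R/2\). The two units give \(\Gamma\otimes\Q=R\otimes R\otimes\Q\), so \(N\otimes\Q\) is free over \(R\otimes\Q\). Now apply Lemma~\ref{lem:local} with \(v=2\).
\end{proof}

\begin{remark}
The classical condition does not imply purity. Let \(G=C_4\), and let \(M\) be \(R\) with all weights raised by \(2\). Then \(M_2\) is the trivial module \(\Zt\). Twisting it by the sign character gives a module with nonzero \(H^1(G;-)\), which does not happen for any pure module in weight \(2\).
\end{remark}

\subsection{The representing spectrum}
The homotopy category of compact \(2\)-local \(G\)-spectra is countable. Homology theories on \(G\)-spectra, and the maps between them, are therefore representable \cite{Neeman}, \cite[Section 4]{HPS}. For exact \(M\), we obtain a \(G\)-spectrum \(E_M\), unique up to equivalence, with \(M_\ast(X)=\pi_\ast^G(E_M\wedge X)\).

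Geometric fixed points kill transfers, so Proposition~\ref{prop:slices} gives a ring map \(R(H)\to\pi_\ast\Phi^H\Xi\).

\begin{lemma}\label{lem:geometric}
This map kills every \(v_i^H\), and it kills \(\nu_H\) of every coefficient of \([2]_F\).
\end{lemma}
\begin{proof}
Lift \(r\in R_w\) to \(\bar r\in\pi^{C_2}_{w\rho_{C_2}}\Xi\). The image of \(\nu_H(r)\) is \(\Phi^HN_{C_2}^H\bar r\), which is the image of \(\Phi^{C_2}\bar r\) under a ring map \(\Phi^{C_2}\Xi\to\Phi^H\Xi\). The functor \(\Phi^{C_2}\) carries \(F\) to the formal group law of \(MO\), whose \(2\)-series is zero \cite{HuKriz}, \cite[Section 5]{HHR}. This gives the second claim. By \eqref{eq:ramified}, the series \(\varpi^e\) then vanishes over \(\pi_\ast\Phi^H\Xi=\pi_\ast MO^{\wedge d}\). This ring is a domain, so \(\varpi\) vanishes there.
\end{proof}

\begin{proposition}\label{prop:coefficients}
Let \(M\) be exact.
\begin{enumerate}
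    \item The underlying homotopy of \(E_M\) is even, and \(\pi^u_{2\ast}E_M=M\).
    \item We have \(\pi^H_{k\rho_H}E_M=M^H_k\), and \(\pi^H_{k\rho_H-i}E_M=0\) for \(0<i<4\).
    \item We have \(\pi_\ast\Phi^HE_M=M(H)\otimes_{R(H)}\pi_\ast\Phi^H\Xi\).
\end{enumerate}
\end{proposition}
\begin{proof}
Each of these invariants has the form \(\pi_\ast^G(-\wedge X)\) for a suitable \(X\). Its value on \(E_M\) is therefore the coend of \(\m M\) against its values on \(\cP\). For (1) and (2), these values form a corepresentable functor or the zero functor, by Proposition~\ref{prop:slices}.

For (3), checking on cells shows that the natural map
\[
    (\pi P)(H)\otimes_{R(H)}\pi_\ast\Phi^H\Xi\to\pi_\ast\Phi^HP
\]
is an isomorphism. The functor \(P\mapsto(\pi P)(H)_k\) is the cokernel of the transfer, a map between corepresentable functors. Its coend against \(\m M\) is thus \(M(H)_k\). Choosing a presentation of \(\pi_\ast\Phi^H\Xi\) as an \(R(H)\)-module gives the result, since coends are right exact.
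\end{proof}

\section{Higher real \texorpdfstring{\(K\)}{K}-theories}\label{sec:Applications}

\subsection{A recognition theorem}
To map \(M_\ast(X)\) to a given theory \(E\), we must lift the elements of \(M^H_k\) to equivariant homotopy classes in a compatible way. At finite height, it is enough that some lift exists.

\begin{theorem}\label{thm:Recognition}
Let \(E\) be a module over \(\Xi\) in the homotopy category of \(G\)-spectra. Suppose that its underlying homotopy is even and that \(M=\pi^u_{2\ast}E\) is an exact \(R\)-module. Suppose also that for every \(H\),
\begin{enumerate}
    \item[(a)] \(M(H)=(v_1^H,v_2^H,\dots)M(H)\),
    \item[(b)] the restriction \(\pi^H_{k\rho_H}E\to M^H_k\) is surjective for all \(k\), and
    \item[(c)] \(\Phi^HE=0\).
\end{enumerate}
Then the maps in (b) are bijective, and the action of \(\Xi\) induces a natural isomorphism \(M_\ast(X)\cong\pi_\ast^G(E\wedge X)\).
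\end{theorem}
\begin{proof}
By (a), Lemma~\ref{lem:geometric}, and Proposition~\ref{prop:coefficients}, we have \(E_M\wedge\tilde EG=0\). By (c), we also have \(E\wedge\tilde EG=0\).

Let \(E'=E\wedge\Xi\), which is a structured \(\Xi\)-module through the right factor. Using the action on \(E\), the splitting \eqref{eq:splitting} gives \(E'\simeq E\wedge\hat B\). So \(\pi^u_{2\ast}E'\) is the cell-flat module \(N=M\otimes_R\Gamma\), and (b) holds for \(E'\). In other words, if \(T(P)=[P,E']_\Xi\), then the map \(T\to\m N\) is surjective. We claim that it is an isomorphism.

Write \((-)^+=\Hom(-,\Q/\Z)\). The functor \(\m N\) is a filtered colimit of representable functors, so \(\m N^+\) is injective among the additive covariant functors on \(\cP\). The inclusion \(\m N^+\to T^+\) therefore has a retraction \(\tau\). The group \((T\odot Y)^+\) consists of the natural transformations from \(\pi_0^G(-\wedge_\Xi Y)\) to \(T^+\), and likewise for \(\m N\). So evaluation and \(\tau\) give a natural map
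\[
    \theta_Y\colon\pi_0^G(E'\wedge_\Xi Y)^+\to(T\odot Y)^+\xrightarrow{\tau}(N\odot Y)^+.
\]
Its source and target take cofiber sequences to exact sequences and sums to products.

Suppose that \(Y\) is a suspension of \(\Xi\wedge G_+\). Then evaluation factors as
\[
    T\odot Y\to N\odot Y\xrightarrow{\cong}\pi_0^G(E'\wedge_\Xi Y),
\]
since the last two groups are the same underlying homotopy group of \(E'\). As \(\tau\) is a retraction, \(\theta_Y\) is an isomorphism. It follows that \(\theta\) is an isomorphism on \(Y\wedge EG_+\) for every module \(Y\). On \(Y\wedge\tilde EG\), both sides vanish, by the first paragraph and Lemma~\ref{lem:basechange}. So \(\theta_Y\) is always an isomorphism. For \(Y=P^\vee\), it is the map \(\tau\colon T(P)^+\to\m N(P)^+\), and the claim follows.

Since \(E\) is a retract of \(E'\), the maps in (b) are bijective. Hence \(\m M(P)\) is the group of homotopy module maps \(P\to E\), and evaluation defines a map of homology theories \(M_\ast(X)\to\pi_\ast^G(E\wedge X)\). It is an isomorphism for \(X=G_+\), and both sides vanish on every \(X\wedge\tilde EG\). It is therefore an isomorphism for all \(X\).
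\end{proof}

In both examples below, \(v_i\) without a superscript is the coefficient of \(x^{2^i}\) in \([2]_F\).

\subsection{Lubin--Tate spectra}
Let \(E\) be as in Theorem~\ref{thm:ConnerFloyd}(1), with residue field \(\kappa\) and height \(h\). As a cofree \(G\)-spectrum with an \(E_\infty\)-structure, \(E\) has norms \cite[Section 2]{HillMeier}. Norming the Real orientation of Hahn and Shi gives a map of homotopy ring spectra \(\Xi\to E\) \cite[Theorem 1.1]{HahnShi}.

Let \(M=\pi^u_{2\ast}E=M_0[u^{\pm1}]\), with \(u\) in weight \(1\). The maximal homogeneous ideal is \(\fm=(2,v_1,\dots,v_{h-1})\), and \(v_h\) is a unit. In the next two statements, we assume that \(G\) acts trivially on \(\kappa\). It then acts trivially on \(M/\fm=\kappa[u^{\pm1}]\), since \(\kappa^\times\) has no \(2\)-torsion.

By \eqref{eq:ramified}, the endomorphism \(\varpi\) attached to \(H\) has height \(h/e\) over \(M/\fm\). Taking \(H=G\) shows that \(h=gm\) for an integer \(m\), and then \(h/e=dm\). Lemma~\ref{lem:height} and \eqref{eq:ramified} also give a converse.
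\begin{itemize}
\item[\((\dagger)\)] Let \(\phi\) be an \(H\)-invariant ring map from \(M\) to an \(\F_2\)-algebra. If the coefficients of \(x^{2^i}\) in the resulting \(\zeta\), or in \(\varpi\), vanish for \(0<i<dm\), then \(\phi(\fm)=0\).
\end{itemize}

Let \(t_i\in M\) be the image of \(r_{2^i-1}\), so that \(t_i\in\fm\) for \(i<m\). Using formal variables with the same names, form the ring
\[
    A=W(\kappa)[G\cdot u^{\pm1},G\cdot t_1,\dots,G\cdot t_{m-1}],
\]
which maps equivariantly to \(M\). Let \(\fn\) be the preimage of \(\fm\) in the weight zero part \(A_0\). The following presentation originates in unpublished work of Hill, Hopkins, and Ravenel, and it is proved in \cite{BHSZ} for a particular formal group. We give an argument that applies to all of them.

\begin{lemma}\label{lem:presentation}
The map \(A\to M\) identifies \(M\) with the completion of \(A\) at \(\fn\), formed in each weight.
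\end{lemma}
\begin{proof}
Let \(\bar M\) be the quotient of \(M\) by the orbits of \(t_1,\dots,t_{m-1}\) and of \(u-\gamma u\). It is an \(\F_2\)-algebra, because \(2u=\sum_{a<g}\gamma^a(u-\gamma u)\). So \(\bar M=\kappa[u^{\pm1}]\oplus\bar\fm\), and \(G\) acts trivially on the first summand. Applying \((\dagger)\) to the largest quotient ring of \(\bar M\) with trivial action shows that the ideal \(\bar\fm\) is generated by \((\gamma-1)\bar\fm\). Hence \(\gamma-1\) is surjective on \(\bar\fm/\bar\fm^2\). It is also nilpotent there, so \(\bar\fm=0\).

Thus \(\fn\) generates the maximal ideal of \(M_0\), and the completion of \(A_0\) surjects onto \(M_0\). The ring \(A_0\) is smooth over \(W(\kappa)\) of relative dimension \(gm-1\). Both complete local rings are therefore regular of dimension \(h\), and the surjection is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:LTalgebra}
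The module \(M\) is pure. For each \(H\), the norm \(\nu_H\colon M\to M(H)\) is surjective, the sequence \(v_1^H,\dots,v^H_{dm-1}\) is regular on \(M(H)\), and \(v^H_{dm}\) is a unit there.
\end{proposition}
\begin{proof}
The ring \(Z=A_0^G\) is noetherian, and \(A_0\) is finite over it. Since \(\fn\) is \(G\)-stable, it is the only prime over \(\fn\cap Z\). Let \(\hat Z\) be the completion of \(Z\) at this ideal. Then Lemma~\ref{lem:presentation} gives
\[
    M=A\otimes_Z\hat Z,
\]
with \(G\) acting only on the first factor. The Laurent monomials show that \(A\) is pure. The flat \(Z\)-module \(\hat Z\) is a filtered colimit of finite free modules. So \(M\) is pure, and \(M(H)=A(H)\otimes_Z\hat Z\).

We have \(A(H)=\kappa[\nu_H(\gamma^au)^{\pm1},\nu_H(\gamma^at_i)]\), where \(0\leq a<d\) and \(0<i<m\). Its degree zero part is a quotient of \(A_0^H\), so it too has only one prime over \(\fn\cap Z\). Hence \(M(H)=M(H)_0[\nu_H(u)^{\pm1}]\), where \(M(H)_0\) is the power series ring over \(\kappa\) on the \(dm-1\) elements
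\[
    \nu_H(\gamma^au/u-1)\quad(0<a<d),\qquad
    \nu_H(\gamma^at_i/u^{2^i-1})\quad(0\leq a<d,\ 0<i<m).
\]
On residue fields, \(\nu_H\) is the \(e\)th power map, which is bijective because \(\kappa\) is perfect. Its image contains the variables, and both rings are complete, so \(\nu_H\) is surjective.

Over the graded residue field of \(M(H)\), the series \(\varpi\) has height \(dm\). So \(v_i^H\) lies in the maximal homogeneous ideal for \(i<dm\), and \(v^H_{dm}\) is a unit. By \((\dagger)\), the elements \(v_1^H,\dots,v^H_{dm-1}\) generate that ideal. There are \(dm-1\) of them, so they form a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ConnerFloyd}(1)]
We no longer assume that \(G\) acts trivially on \(\kappa\). Let \(G_0\supseteq C_2\) be the kernel of this action, and apply Proposition~\ref{prop:LTalgebra} to \(G_0\). For \(H\subseteq G_0\), the images of the \(v_i^H\) are the same for \(G\) and for \(G_0\), since the strict isomorphism \(F\to\gamma_HF\) over \(M\) is unique. The ring \(W(\kappa)\) has an element of trace \(1\) for the action of \(G/G_0\). Hence \(M\) is a summand of \(\Ind_{G_0}^GM\), so it is pure, and \(M(H)=0\) for \(H\supsetneq G_0\). Thus \(M\) is exact, condition (a) of Theorem~\ref{thm:Recognition} holds, and every \(\nu_H\) is surjective.

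We check (b) by induction on \(H\), beginning as in \cite[Section 6]{HahnShi}. The element \(v_hu^{2-2^h}\) is a unit of weight \(1\), and \(\kappa\) is perfect. It follows that \(M/2\) is generated as a ring by \(v_1,\dots,v_h\) and the squares of homogeneous elements. The \(v_i\) lift to \(\pi^{C_2}_{\ast\rho_{C_2}}E\) through the orientation. Squares lift by the norm from the trivial group, and multiples of \(2\) lift by the transfer. This settles \(H=C_2\). For larger \(H\), the surjectivity of \(\nu_H\) says that every element of \(M^H_k\) is the sum of a norm from \(C_2\) and a transfer from \(H'\). Both lift, by induction.

For (c), lift \(v_h\) to a \(C_2\)-equivariant class \(\bar v_h\) in the homotopy of \(\Xi\). The class \(N_{C_2}^H\bar v_h\) acts invertibly on the spectrum underlying \(E\), hence on the cofree spectrum \(i_H^\ast E\). Its geometric fixed points vanish by Lemma~\ref{lem:geometric}, so \(\Phi^HE=0\).
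\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gap}]
Let \(G\) be a Sylow \(2\)-subgroup of \(K\). It contains the central element \([-1]\). The statement for \(G\) is Proposition~\ref{prop:coefficients}(2) with \(k=0\). Since the index of \(G\) is odd, \(E^{hK}\) is a retract of \(E^{hG}\). This gives the vanishing, and it shows that \(\pi_0E^{hK}\to(\pi_0E)^K\) is injective. Any \(K\)-invariant class lifts to \(\pi_0E^{hG}\), and the transfer of the lift restricts to an odd multiple of that class.
\end{proof}

\subsection{The localized quotients}
Recall from \cite{BHSZ} that \(\BPGm\) is a twisted monoid ring quotient of \(\Xi\) in the sense of \cite[Section 2.4]{HHR}. One chooses orbits of polynomial generators \(G\cdot s_j\) of \(R\), and one kills those with \(j\neq1,3,\dots,2^m-1\). The underlying homotopy is
\[
    R\langle m\rangle=\Zt[G\cdot t_1,\dots,G\cdot t_m].
\]
Over this ring, \(F\) is \(2\)-typical, and \(f(x)\) is the \(\gamma F\)-sum of \(x,t_1x^2,\dots,t_mx^{2^m}\). Put \(h=gm\). The following finiteness statement is known \cite{CarrickHill}, and its proof is short.

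\begin{lemma}\label{lem:finite}
The ring \(R\langle m\rangle/(2,v_1,\dots,v_h)\) is finite.
\end{lemma}
\begin{proof}
Consider a map from this ring to a field. There each \(\gamma^aF\) is \(2\)-typical of height greater than \(h\), so it is additive modulo terms of degree \(2^{h+1}\). The composite of the \(g\) polynomials \(x+\sum_{i\leq m}\gamma^at_ix^{2^i}\) has degree at most \(2^h\), so by \eqref{eq:composite} it equals \(x\). Hence all \(\gamma^at_i\) map to zero. The finitely many generators are therefore nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ConnerFloyd}(2)]
The module \(M=D^{-1}R\langle m\rangle\) is the colimit over \(j\) of the cell lattices \(R\langle m\rangle\otimes\Z(-jk,G)\). So it is pure, and \(M(H)=D^{-1}R\langle m\rangle(H)\).

The ring \(R\langle m\rangle(H)\) is polynomial on \(dm\) norms of positive degree. Modulo \(v_1^H,\dots,v_{dm}^H\), Lemma~\ref{lem:height} and \eqref{eq:ramified} show that \([2]\) is a series in \(x^{2^{h+1}}\). The quotient by these elements is therefore finite, by Lemma~\ref{lem:finite}. They form a homogeneous system of parameters, hence a regular sequence, and \(D\) is nilpotent modulo them. So \(M\) is exact and satisfies (a).

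The surjection \(R\to R\langle m\rangle\) splits as a map of graded \(G\)-modules. Hence (b) follows from Proposition~\ref{prop:slices}, after inverting \(D\).

For (c), the module \(\Phi^H\BPGm\) is the smash product over \(\Phi^H\Xi\) of the cofibers of the classes \(\nu_H(\gamma^as_j)\), where \(0\leq a<d\) and \(s_j\) runs over the generators that were killed. Each of these classes acts on it with square zero. The \(v_i^H\) act as zero, by Lemma~\ref{lem:geometric}. A power of \(D\) lies in the ideal of \(R(H)\) generated by these two families, so \(D\) acts nilpotently and \(\Phi^H(D^{-1}\BPGm)=0\). Theorem~\ref{thm:Recognition} now applies.
\end{proof}

\end{document}
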